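\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\newcommand{\winv}{\stackrel{\inv}{\equiv}}
\newcommand{\wmaj}{\stackrel{\maj}{\equiv}}
\newcommand{\wdes}{\stackrel{\Des}{\equiv}}

\begin{document}

\title{Patterns of length three and Mahonian statistics:\\ a short classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two sets of permutations are inv-Wilf (respectively, maj-Wilf) equivalent if, in every length, the permutations avoiding them have the same distribution of the inversion number (respectively, major index). Dokos, Dwyer, Johnson, Sagan, and Selsor found all such equivalences among subsets of $\fS_3$. Their proof treats each cardinality separately and relies in part on computation. We give a short proof which handles all $64$ subsets together, and which replaces their lists by one criterion for each statistic. For the major index, the tools are a single recursive bijection and a single coefficient in length four. The proof also shows that every one of these maj-Wilf equivalences is realized by a bijection preserving descent sets.
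\end{abstract}

\section{Introduction}

We first fix notation. Write $\fS_n$ for the permutations of $[n]=\{1,\ldots,n\}$, regarded as sequences. A \emph{copy} of a pattern $\pi$ in $\sigma$ is a subsequence of $\sigma$ whose entries have the same relative order as those of $\pi$. For a set of patterns $\Pi$, let $\Av_n(\Pi)$ consist of the $\sigma\in\fS_n$ which \emph{avoid} $\Pi$, meaning that they have no copy of any member of $\Pi$. The patterns $123$ and $321$ are called \emph{monotone}.

If $\sigma=a_1\ldots a_n$, then its \emph{inversion number}, \emph{descent set}, and \emph{major index} are
$$
\inv\sigma=\#\{(i,j)\mid i<j,\ a_i>a_j\},\quad
\Des\sigma=\{i\mid a_i>a_{i+1}\},\quad
\maj\sigma=\sum_{i\in\Des\sigma}i,
$$
and its \emph{complement} $\sigma^c$ has entries $n+1-a_i$. In $\fS_3$ these take the following values.
\begin{equation}
\label{values}
\begin{array}{c|cccccc}
\pi      &123&132&213&231&312&321\\ \hline
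\inv\pi  &0&1&1&2&2&3\\
\maj\pi  &0&2&1&2&1&3\\
\pi^c    &321&312&231&213&132&123
\end{array}
\end{equation}

Following a proposal of Sagan and Savage~\cite{SS}, consider the polynomials
$$
I_n(\Pi;q)=\sum_{\sigma\in\Av_n(\Pi)}q^{\inv\sigma}
\quad\mbox{and}\quad
M_n(\Pi;q)=\sum_{\sigma\in\Av_n(\Pi)}q^{\maj\sigma}.
$$
The sets $\Pi$ and $\Pi'$ are \emph{inv-Wilf equivalent}, $\Pi\winv\Pi'$, when $I_n(\Pi;q)=I_n(\Pi';q)$ for every $n\ge0$. The relation $\Pi\wmaj\Pi'$ is defined in the same way from $M_n$. We also write $\Pi\wdes\Pi'$ if for every $n$ there is a bijection $\Av_n(\Pi)\to\Av_n(\Pi')$ preserving descent sets. This is an equivalence relation, and it implies $\Pi\wmaj\Pi'$.

Simion and Schmidt~\cite{SiS} counted $\Av_n(\Pi)$ for the subsets $\Pi$ of $\fS_3$. The main result of Dokos, Dwyer, Johnson, Sagan, and Selsor refines their work by listing the inv- and maj-Wilf classes of these subsets~\cite[Theorems 2.3, 2.6, 4.1, 5.1, 6.1, 7.1, and 8.2]{DDJSS}. The proof there passes through singletons, pairs, triples, and the remaining sets in turn. For the major index it uses several bijections, explicit descriptions of many avoidance classes, a result from~\cite{SiS}, and the Erd\H{o}s--Szekeres theorem. Computed examples are used to separate classes and to deal with the sets containing both monotone patterns.

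Our purpose is to prove the whole classification without determining any infinite sequence of polynomials. Let $\inv\Pi$ and $\maj\Pi$ be the multisets of values of the two statistics on $\Pi$. Call $\Pi\subseteq\fS_3$ \emph{exceptional} if at least one of the following holds:
\begin{enumerate}
\item[(E1)] $321\in\Pi$ and $\Pi\cap\{132,213\}=\emptyset$,
\item[(E2)] $123\in\Pi$ and $\Pi\cap\{231,312\}=\emptyset$.
\end{enumerate}

\begin{thm}
\label{main}
Let $\Pi$ and $\Pi'$ be distinct subsets of $\fS_3$.
\begin{enumerate}
\item[(a)] We have $\Pi\winv\Pi'$ if and only if $\inv\Pi=\inv\Pi'$. In this case, a symmetry of the square which preserves $\inv$ carries $\Pi$ to $\Pi'$.
\item[(b)] We have $\Pi\wmaj\Pi'$ if and only if $\maj\Pi=\maj\Pi'$ and neither set is exceptional. In this case $\Pi\wdes\Pi'$.
\end{enumerate}
\end{thm}

Several ingredients are due to others. The use of symmetries and of the polynomials for $n=3$ comes from~\cite{DDJSS}, and our proof of (a) just applies these ideas to all subsets at once. The bijection in Lemma~\ref{exchange} is the one used in~\cite[Theorem 2.6]{DDJSS} for the single patterns $132$ and $231$. Albert and Bouvel~\cite{AB} determined for which single additional patterns this map restricts to a bijection between the smaller avoidance classes. Their work is the closest to ours, and it covers Lemma~\ref{exchange} when no monotone pattern is present. The descent set distributions for the equivalent pairs, and for six of the triples, are also found in the paper of Hamaker, Pawlowski, and Sagan~\cite{HPS}. What we add is the notion of an exceptional set. It tells us when the same bijection survives the addition of monotone patterns, and it is detected in length four. No result from these papers is assumed below.

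The next section proves part (a). Section~\ref{majsec} proves part (b) and reads off the classes listed in~\cite{DDJSS}. We close with some remarks, including a quick derivation of the Mahonian pairs found in that paper.

\section{The inversion polynomial}

Since $\Av_3(\Pi)=\fS_3-\Pi$ for $\Pi\subseteq\fS_3$, we have
\begin{equation}
\label{three}
\begin{array}{rcl}
I_3(\Pi;q)=I_3(\Pi';q)&\Longleftrightarrow&\inv\Pi=\inv\Pi',\\[3pt]
M_3(\Pi;q)=M_3(\Pi';q)&\Longleftrightarrow&\maj\Pi=\maj\Pi'.
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
The condition is necessary by~\eqref{three}. For the converse, draw $\sigma=a_1\ldots a_n$ as the set of points $(i,a_i)$ in a square. Let $r_1$ and $r_{-1}$ be the reflections in the diagonals of slope $1$ and $-1$. Both send copies of a pattern to copies of its image. Both preserve $\inv$, since an inversion is a pair of points joined by a segment of negative slope. Hence applying either reflection to $\Pi$ does not change its inv-Wilf class.

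On $\fS_3$, the map $r_1$ interchanges $231$ and $312$ and fixes the other four patterns, while $r_{-1}$ interchanges $132$ and $213$ and fixes the other four. By~\eqref{values}, these transpositions generate all permutations of the set $\fS_3$ which preserve $\inv$. So if $\inv\Pi=\inv\Pi'$, some product of them takes $\Pi$ to $\Pi'$.
\end{proof}

Thus a class is specified by saying how many patterns it takes from each of $\{123\}$, $\{132,213\}$, $\{231,312\}$, and $\{321\}$. There are $2\cdot3\cdot3\cdot2=36$ classes, and all the equivalences come from symmetries. This is the inv part of the classification in~\cite{DDJSS}.

\section{The major index polynomial}
\label{majsec}

Complementation maps $\Av_n(\Pi)$ onto $\Av_n(\Pi^c)$, where $\Pi^c=\{\pi^c\mid\pi\in\Pi\}$. It replaces $\Des\sigma$ by $[n-1]-\Des\sigma$, and so replaces $\maj\sigma$ by $\binom n2-\maj\sigma$. By~\eqref{values}, it also interchanges (E1) and (E2). We may therefore complement $\Pi$ and $\Pi'$ simultaneously in any of the statements to be proved.

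Our first lemma supplies every inequivalence which is not already visible for $n=3$.

\begin{lem}
\label{four}
Suppose $\Pi\subseteq\fS_3$ contains $321$ and at least one nonmonotone pattern. The coefficient of $q^4$ in $M_4(\Pi;q)$ is $1$ if $\Pi\cap\{132,213\}=\emptyset$, and is $0$ otherwise.
\end{lem}

\begin{proof}
A permutation $abcd\in\fS_4$ has major index $4$ exactly when its descent set is $\{1,3\}$, that is, $a>b<c>d$. If it avoids $321$, then $b<d$ and $a<c$. So $b=1$ and $c=4$, which leaves $3142$ and $2143$. The first contains all four nonmonotone patterns and so does not avoid $\Pi$. The patterns of length three in the second are precisely $132$ and $213$.
\end{proof}

The second lemma says that we can trade a pattern for the other one with the same major index, as long as we stay away from exceptional sets.

\begin{lem}
\label{exchange}
Let $\{\alpha,\beta\}$ be $\{132,231\}$ or $\{213,312\}$, and let $\Gamma\subseteq\fS_3-\{\alpha,\beta\}$. If neither $\Gamma\cup\{\alpha\}$ nor $\Gamma\cup\{\beta\}$ is exceptional, then
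$$
\Gamma\cup\{\alpha\}\wdes\Gamma\cup\{\beta\}.
$$
\end{lem}

\begin{proof}
After complementing if necessary, the two sets are $\Pi=\Gamma\cup\{132\}$ and $\Pi'=\Gamma\cup\{231\}$. Because $\Pi'$ fails (E1) and $\Pi$ fails (E2),
\begin{equation}
\label{imp}
321\in\Gamma\ \Longrightarrow\ 213\in\Gamma
\qquad\mbox{and}\qquad
123\in\Gamma\ \Longrightarrow\ 312\in\Gamma.
\end{equation}

For $n\ge1$, write $\sigma\in\fS_n$ as $LnR$, where $L$ or $R$ may be empty. Let $L>R$ mean that each entry of $L$ exceeds each entry of $R$. In any copy of a pattern of length three, $n$ can only play the role of the $3$. So $n$ lies in no copy of $132$ exactly when $L>R$, and in no copy of $231$ exactly when $R>L$. For the other patterns, $n$ lies in no copy exactly when the condition below holds.
$$
\begin{array}{c|c|c|c}
123&213&312&321\\ \hline
L\mbox{ decreasing}&L\mbox{ increasing}&R\mbox{ decreasing}&R\mbox{ increasing}
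\end{array}
$$
Call the pair $(L,R)$ \emph{admissible} if it satisfies the conditions belonging to the patterns of $\Gamma$. This property depends only on the lengths and descent sets of $L$ and $R$. We claim that
\begin{align*}
LnR\mbox{ avoids }\Pi&\iff L,R\mbox{ avoid }\Pi,\ (L,R)\mbox{ is admissible, and }L>R,\\
LnR\mbox{ avoids }\Pi'&\iff L,R\mbox{ avoid }\Pi',\ (L,R)\mbox{ is admissible, and }R>L.
\end{align*}
In each line, the right side says that no forbidden copy lies inside $L$, lies inside $R$, or uses $n$. So it suffices to assume the right side and show that a forbidden copy $abc$, with $a$ in $L$, $c$ in $R$, and $b\ne n$, would produce one using $n$.

Take the first line, where $L>R$. If $b$ is in $R$, then $nbc$ is a copy of the same pattern as $abc$. If $b$ is in $L$, then $c$ is the smallest of the three entries. As $231\notin\Pi$, the pattern must be $321$. But then $abn$ is a copy of $213$, which is forbidden by~\eqref{imp}.

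The second line is the mirror image. If $b$ is in $L$, then $abn$ is a copy of the same pattern as $abc$. If $b$ is in $R$, then $a$ is the smallest entry. As $132\notin\Pi'$, the pattern must be $123$, and then $nbc$ is a copy of the forbidden pattern $312$. This proves the claim.

Given permutations $\sigma_1,\sigma_2$ of total length $n-1$, let $231[\sigma_1,1,\sigma_2]$ be the unique $LnR\in\fS_n$ in which $L$ is ordered like $\sigma_1$, $R$ is ordered like $\sigma_2$, and $L>R$. Define $132[\sigma_1,1,\sigma_2]$ likewise with $R>L$. Let $f$ fix the empty permutation, and set
$$
f\bigl(231[\sigma_1,1,\sigma_2]\bigr)=132[f(\sigma_1),1,f(\sigma_2)].
$$
Assume inductively that $f$ is a bijection $\Av_k(\Pi)\to\Av_k(\Pi')$ preserving descent sets for all $k<n$. Then $(\sigma_1,\sigma_2)$ is admissible if and only if $(f(\sigma_1),f(\sigma_2))$ is. By the claim, $f$ is a bijection $\Av_n(\Pi)\to\Av_n(\Pi')$. It keeps $n$ in the same position and preserves the descents on either side of $n$, so it preserves descent sets.
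\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Suppose $\Pi\wmaj\Pi'$. Then $\maj\Pi=\maj\Pi'$ by~\eqref{three}. So the two sets contain the same monotone patterns and equally many nonmonotone ones. The latter number is positive because $\Pi\ne\Pi'$. If one of the sets is exceptional, we may assume that $\Pi$ satisfies (E1). Lemma~\ref{four} applies to both sets, and comparing coefficients shows that $\Pi'$ is also disjoint from $\{132,213\}$. But $\maj$ is injective on the remaining patterns $123,312,231,321$. This gives $\Pi=\Pi'$, a contradiction.

Conversely, suppose that $\maj\Pi=\maj\Pi'$ and that neither set is exceptional. Again they contain the same monotone patterns. We will show that $\Pi\wdes\Pi'$.

Assume first that some monotone pattern is missing. By complementing, we can take it to be $123$. In $\Pi$, replace $231$ by $132$ if the former is present and the latter is not. Then do the same with $312$ and $213$. Neither step adds a monotone pattern or removes $132$ or $213$, so no exceptional set arises. By Lemma~\ref{exchange}, the final set $\Pi^\circ$ satisfies $\Pi\wdes\Pi^\circ$. Now $\Pi^\circ$ contains $132$ whenever it contains $231$, and contains $213$ whenever it contains $312$. By~\eqref{values} it is therefore determined by the multiset $\maj\Pi^\circ=\maj\Pi$. So the same procedure takes $\Pi'$ to $\Pi^\circ$, and $\Pi\wdes\Pi'$.

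Now assume that both monotone patterns are present. Any $\sigma\in\Av_4(\Pi)$ alternates between ascents and descents, so $\sigma$ or $\sigma^c$ has descent set $\{1,3\}$. Lemma~\ref{four} rules this out, since $\Pi$ and $\Pi^c$ both contain $321$ and fail (E1). Hence $\Av_n(\Pi)$ is empty for $n\ge4$, and so is $\Av_n(\Pi')$. For $n\le2$ both sets equal $\fS_n$. For $n=3$ the major index determines the descent set, so~\eqref{three} finishes the proof.
\end{proof}

It remains to turn the criterion into a list.

\begin{cor}
\label{list}
Let $T$ range over the four subsets of $\{123,321\}$. Among subsets of $\fS_3$, the maj-Wilf classes with more than one member are the following fourteen:
\begin{enumerate}
\item[(i)] $\bigl\{\{132\},\{231\}\bigr\}$ and $\bigl\{\{213\},\{312\}\bigr\}$;
\item[(ii)] for each $T$, the two classes
\begin{align*}
&\bigl\{T\cup\{132,213,231\},\ T\cup\{132,231,312\}\bigr\},\\
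&\bigl\{T\cup\{132,213,312\},\ T\cup\{213,231,312\}\bigr\};
\end{align*}
\item[(iii)] for each $T$, the class consisting of $T\cup\{132,312\}$ and $T\cup\{213,231\}$, together with $T\cup\{132,213\}$ if $123\notin T$, and $T\cup\{231,312\}$ if $321\notin T$.
\end{enumerate}
\end{cor}

\begin{proof}
The multiset $\maj\Pi$ records the set $T$ of monotone patterns in $\Pi$ and the numbers $i=\#(\Pi\cap\{213,312\})$ and $j=\#(\Pi\cap\{132,231\})$. These data determine $\Pi$ unless $i=1$ or $j=1$. If $\{i,j\}=\{0,1\}$, there are two candidates for $\Pi$, one missing $\{132,213\}$ and the other missing $\{231,312\}$. Both are nonexceptional only for $T=\emptyset$, giving (i). If $\{i,j\}=\{1,2\}$, the two candidates each have three nonmonotone patterns and so are never exceptional, giving (ii). If $i=j=1$, there are four candidates, and discarding the exceptional ones gives (iii).
\end{proof}

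Sorted by the cardinality of their members, these are the two classes of~\cite[Theorem 2.6]{DDJSS}, the one of Theorem 5.1, the four of Theorem 7.1, and the seven of Theorem 8.2.

\section{Concluding remarks}

\subsection{Short permutations suffice}

The necessity of the condition in Theorem~\ref{main}(b) was deduced from $M_3$ and $M_4$ alone. So, for subsets of $\fS_3$, agreement of these two polynomials forces the full descent set distributions to agree in every length. Length four is needed: $\{132,321\}$ and $\{231,321\}$ have the same $M_3$, but Lemma~\ref{four} separates them. For inversions, $I_3$ is enough.

\subsection{Mahonian pairs}

A \emph{Mahonian pair}~\cite{SS} is a pair of finite sets such that $\maj$ has the same distribution on the first as $\inv$ has on the second. In~\cite[Theorem 8.3]{DDJSS}, five families of such pairs are obtained by comparing explicit formulas. They can also be had without formulas. The pointwise identity used in the next proof is not new; compare the treatment of fixed points of Foata's bijection by Bj\"orner and Wachs~\cite{BW}.

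\begin{prop}
If $\{132,312\}\subseteq\Gamma$, $\Pi\wmaj\Gamma$, and $\Pi'\winv\Gamma$, then $(\Av_n(\Pi),\Av_n(\Pi'))$ is a Mahonian pair for every $n$.
\end{prop}

\begin{proof}
If $a_1\ldots a_n$ avoids $132$ and $312$, then each $a_{i+1}$ is either larger than all earlier entries or smaller than all of them. So it forms $i$ inversions with earlier entries when $i$ is a descent, and none otherwise. Thus $\inv=\maj$ on $\Av_n(\Gamma)$, and
$$
M_n(\Pi;q)=M_n(\Gamma;q)=I_n(\Gamma;q)=I_n(\Pi';q).\qedhere
$$
\end{proof}

By Theorem~\ref{main}, the five families are the cases in which $\Gamma$ is $\{132,312\}$ with at most one further pattern of length three adjoined.

\subsection{Other directions}

The paper~\cite{DDJSS} also contains formulas for many individual polynomials. They are of independent interest, and we have not rederived them since the classification does not need them. Part (a) of our theorem does not extend to arbitrary sets of patterns, as Trongsiriwat~\cite{T} constructed inv-Wilf equivalences which do not come from symmetries. On the maj side, it would be interesting to find an analogue of~\eqref{imp} describing when the map $f$ respects an arbitrary set of longer patterns.

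\end{document}
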